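\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\SSS{\mathcal S}
\newcommand\NN{\mathcal N}
\newcommand\M{\mathfrak m}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The NPA hierarchy in the CHSH scenario]{The convergence exponent of the NPA hierarchy in the CHSH scenario is four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bell inequalities; NPA hierarchy; sums of hermitian squares; semidefinite programming; degree bounds.}

\begin{abstract}
We determine, up to a logarithmic factor, how fast the Navascu\'es--Pironio--Ac\'in hierarchy converges for two parties with two binary measurements each, marginals included. The distance from level $k$ to the quantum set lies between constant multiples of $k^{-4}$ and $k^{-4}\log^4k$.

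The upper bound holds uniformly over all Bell inequalities. It is obtained by averaging local sum of squares certificates. The lower bound comes from an explicit family of Bell inequalities.
\end{abstract}

\maketitle

\section{Introduction}
The hierarchy of Navascu\'es, Pironio and Ac\'in (NPA) \cite{npa} is the standard tool for bounding quantum violations of Bell inequalities. Its level $k$ is a semidefinite program that describes an outer approximation $Q_k$ of the set $Q$ of quantum behaviours. Dually, it certifies inequalities by sums of hermitian squares (s.o.s.) of polynomials of degree at most $k$ in the observables.

The smallest nontrivial case is the CHSH scenario, with two parties and two binary measurements each. Here $Q\subset\R^8$. If the marginals are ignored, the first level is exact by Tsirelson's theorem \cite{tsi}. With marginals, Gigena et al.\ \cite{gig} found inequalities that need surprisingly high levels, and recently Chaturvedi \cite{cha} and Pakhunov \cite{pak1} proved that no level is exact. This leaves the problem of the rate of convergence, that is, of the order of
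\begin{equation}\label{delta}
\Delta_k:=\max_{\|\beta\|_1\le1}\Bigl(\max_{Q_k}\beta-\max_Q\beta\Bigr),
\end{equation}
where $\beta$ runs over the linear forms on $\R^8$. This number is the Hausdorff distance between $Q_k$ and $Q$ in the maximum norm.

\textit{Contribution.} We prove that there are constants $c_0,C>0$ with
\begin{equation}\label{main}
\frac{c_0}{k^4}\ \le\ \Delta_k\ \le\ \frac{C\log^4k}{k^4}\qquad(k\ge2).
\end{equation}
So the exponent of convergence is exactly four. We do not decide whether the logarithm is necessary. The proof has three parts.

(i) A Bell inequality can be viewed as a positive semidefinite $4\times4$ matrix function of two angles. We show that around every point, and at every small scale $h$, it becomes a s.o.s.\ after adding a constant of order $h^4$ and a high power of the distance to that point, measured in units of $h$ (Theorem \ref{local}).

(ii) Averaging these certificates against a polynomial kernel gives the upper bound (Theorem \ref{upper}). Thus a level of order $\ep^{-1/4}\log(1/\ep)$ computes all normalized quantum values to accuracy $\ep$. No nondegeneracy of the optimal strategy is assumed.

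(iii) An explicit family of Bell inequalities shows that a level of order $\ep^{-1/4}$ is necessary (Theorem \ref{lower}).

\textit{Link with related results.} The theorems of \cite{cha,pak1} say that $\Delta_k>0$ for all $k$, and the error for the doubly tilted CHSH functionals of \cite{gig} is studied further in \cite{pak2}. In the other direction, the polynomial kernel method of Fang and Fawzi \cite{ff} and Bach and Rudi \cite{br} gives $\Delta_k=O(k^{-2})$ by way of Lemma \ref{transfer} below. To our knowledge, neither bound in \eqref{main} was known.

Several ingredients are borrowed. Adding a high even power to turn local nonnegativity into a s.o.s.\ is the technique of Lasserre and Netzer \cite{ln}. The coordinates in Lemma \ref{normal} are dual to the decomposition of Bierhorst \cite{bie}. The interlacing steered states in Lemma \ref{sum} are those by which Barizien and Bancal \cite{bb} describe the extreme points of $Q$. Degeneration towards a deterministic strategy, and its link with Motzkin-type sextics, come from the work on doubly tilted functionals \cite{cha,pak1,pak2}. We use a different family, whose limit is close to a sextic of Choi and Lam \cite{cl}. Deriving degree lower bounds from inequalities of approximation theory goes back to Stengle \cite{ste}.

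Notation is fixed in \S\ref{notation}. The three parts of the proof are in \S\ref{s1}, \S\ref{s2} and \S\ref{s3}. Two technical lemmas are proved in the Appendix.

\section{Notation and definitions}\label{notation}
The letter $C$ denotes positive absolute constants that may change from line to line.

Let $\A$ be the complex $*$-algebra generated by self-adjoint $A_0,A_1,B_0,B_1$ subject to $A_x^2=B_y^2=1$ and $A_xB_y=B_yA_x$. Let $\A_k$ be the span of the words of length at most $k$, and $\Sigma_k$ the cone of finite sums of elements $g^*g$ with $g\in\A_k$. A \textit{Bell polynomial} is a real linear combination of $1,A_x,B_y,A_xB_y$.

The \textit{behaviour} of a hermitian linear form $L$ with $L(1)=1$ is the vector of the eight numbers $L(A_x),L(B_y),L(A_xB_y)$. The set $Q$ consists of the behaviours of the states on $\A$. The set $Q_k$ consists of the behaviours of the forms on $\A_{2k}$ that are nonnegative on $\Sigma_k$. We identify Bell polynomials with affine functions of the behaviour. The form that vanishes on all nontrivial reduced words has the identity as its moment matrix. So Slater's condition holds, and
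\begin{equation}\label{dual}
\max_{Q_k}\beta=\min\{r\in\R\mid r-\beta\in\Sigma_k\}.
\end{equation}

For $j\in\Z/4$ define projections $P_j,R_j\in\A$ by
\[P_j=\tfrac12(1+A_j),\quad R_j=\tfrac12(1+B_j)\quad(j=0,1),\qquad P_{j+2}=1-P_j,\quad R_{j+2}=1-R_j.\]
For $(a,b)\in\R^2$ let $g\mapsto\hat g(a,b)$ be the following representation on $\C^2\otimes\C^2$. The elements $P_0,P_1$ act on the first factor as the projections onto the lines at angles $0,a$. The elements $R_0,R_1$ act on the second factor as the projections onto the lines at angles $0,b$. By Jordan's lemma, a Bell polynomial $f$ is nonnegative on $Q$ if and only if $\hat f(a,b)$ is positive semidefinite for all $(a,b)$; see \cite{mas}. We then call $f$ \textit{nonnegative}.

Let $\SSS_n$ be the cone of finite sums of matrices $F^*F$, where $F$ has four columns and its entries are trigonometric polynomials of degree at most $n$ in each of $a,b$. Scalars stand for multiples of the identity. The cone $\SSS_n$ is closed, because the trace of a Gram matrix equals the mean trace of the function it represents.

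\begin{lemma}\label{transfer}
If $g\in\Sigma_k$, then $\hat g\in\SSS_{2k}$. If $g\in\A$ and $\hat g\in\SSS_n$, then $g\in\Sigma_{2n+4}$.
\end{lemma}

The proof is in the Appendix. Next, put
\[E_j^+=P_jR_j,\qquad E_j^-=P_jR_{j+1},\qquad V=\tfrac12\Bigl(1-\sum_{j,\pm}E_j^\pm\Bigr).\]
The $E_j^\pm$ are the eight losing events of a CHSH game. The $*$-automorphism $\sigma$ given by $\sigma(P_j)=R_{j+1}$ and $\sigma(R_j)=P_j$ permutes them cyclically and fixes $V$. It satisfies
\begin{equation}\label{sym}
\widehat{\sigma(g)}(a,b)=U(b)\,\hat g(\tfrac\pi2-b,a)\,U(b)^*,
\end{equation}
where $U(b)$ exchanges the two factors and then rotates the second through the angle $b$. We also have
\begin{equation}\label{ident}
P_j=V+E_j^++E_j^-+E_{j+1}^-+E_{j-1}^+ .
\end{equation}
Indeed, let $S=A_0B_0+A_0B_1-A_1B_0+A_1B_1$. Then $V=-\frac12-\frac14S$, and for $j=0$ the other four terms add up to $1+\frac12A_0+\frac14S$. The remaining cases follow by applying $\sigma^2$.

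\begin{definition}
Let $\NN$ be the set of nonnegative Bell polynomials of the form
\[f=\sum_{j,\pm}\lambda_j^\pm E_j^\pm-\gamma V,\qquad 0<\lambda_j^\pm\le1,\quad0<\gamma\le1.\]
\end{definition}

Note that $\sigma(\NN)=\NN$.

\begin{lemma}\label{normal}
Let $\|\beta\|_1\le1$ and $f=\max_Q\beta-\beta$. Then either $f\in\Sigma_2$ or, after sign changes of the generators, $f/4$ lies in the closure of $\NN$.
\end{lemma}
\begin{proof}
Consider the no-signalling polytope, defined by the sixteen inequalities $P_jR_l\ge0$. On it $|f|\le2$. Its vertices are the deterministic behaviours, which lie in $Q$, and eight Popescu--Rohrlich boxes, which are permuted transitively by sign changes \cite{bar}.

If $f\ge0$ on this polytope, then by Farkas' lemma $f$ is a nonnegative combination of $1$ and the projections $P_jR_l$. So $f\in\Sigma_2$.

Otherwise we may assume that $f<0$ at the box where all $E_j^\pm$ vanish and $V=\frac12$. At the deterministic behaviour $P_0=P_1=R_0=R_3=1$ we have $E_0^+=1$, while $V$ and the other seven events vanish. Applying $\sigma$ gives such a behaviour for each event. Evaluation at these nine points shows that $V$ and the $E_j^\pm$ form a basis of the Bell polynomials. It also shows that $f$ has coefficients $\lambda_j^\pm\in[0,2]$ and $\gamma\in(0,4]$. Finally, increasing the $\lambda_j^\pm$ preserves nonnegativity.
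\end{proof}

\section{Main results}

\subsection{Local certificates}\label{s1}
For $z=(a_0,b_0)\in\R^2$ put
\[\varrho_z=|e^{ia}-e^{ia_0}|^2+|e^{ib}-e^{ib_0}|^2.\]

\begin{theorem}\label{local}
There are $C,h_0>0$ such that
\[\hat f+C(h^4+2^{-N})+C(\varrho_z/h^2)^N\in\SSS_{CN}\]
for all $f\in\NN$, $z\in\R^2$, $0<h\le h_0$ and all integers $N\ge2$.
\end{theorem}

In this subsection $f\in\NN$ and $N\ge2$ are fixed. We write $F\preceq G$ for $G-F\in\SSS_{CN}$, and reserve $\le$ for the pointwise order. Three standard facts are used.
\begin{itemize}
\item[(F1)] A positive semidefinite matrix trigonometric polynomial of degree $n$ in one variable equals $F^*F$ for some $F$ of degree at most $n$. This is the matrix Fej\'er--Riesz theorem \cite{ros}.
\item[(F2)] A hermitian matrix trigonometric polynomial $G$ with bounded degree and bounded coefficients satisfies $G\preceq C$. To see this, expand $(1-Me^{i\theta})^*(1-Me^{i\theta})$ for each pair of terms $Me^{i\theta}+M^*e^{-i\theta}$ of $G$.
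\item[(F3)] Let $u$ be a positive multiple of $\varrho_z$. If a real polynomial $\phi$ of degree at most $N$ is nonnegative on $[0,\infty)$, then $\phi(u)\succeq0$, because $\phi(u)=\phi_0(u)+u\phi_1(u)$ with sums of squares $\phi_0,\phi_1$. In particular $u\preceq1+u^N$ and $u^2\preceq1+u^N$.
\end{itemize}

We first treat points where the measurements of one party are far from commuting. For $\mu\in\R^4$ put $\alpha_j^\pm=\lambda_j^\pm+\mu_{j\pm1}$ and
\[M_j(\mu)=(\alpha_j^++\mu_j)R_j+(\alpha_j^-+\mu_j)R_{j+1}-\mu_j.\]
Multiplying \eqref{ident} by $\mu_j$ and summing gives
\begin{equation}\label{mult}
\sum_{j,\pm}\lambda_j^\pm E_j^\pm-\Bigl(\sum_j\mu_j\Bigr)V=\sum_jP_jM_j(\mu).
\end{equation}
Let $M_j(\mu;b)$ be the $2\times2$ matrix that represents $M_j(\mu)$ on the second factor. Its trace is $\alpha_j^++\alpha_j^-$. Its determinant is
\[\alpha_j^+\alpha_j^--\kappa_j(\alpha_j^++\mu_j)(\alpha_j^-+\mu_j),\]
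where $\kappa_j=\cos^2b$ for even $j$ and $\kappa_j=\sin^2b$ for odd $j$. Suppose $b\notin\frac\pi2\Z$, and put $T=\cot^2b$ and $T_j=T^{(-1)^j}$. Then the four determinants vanish exactly when
\begin{equation}\label{system}
T_j\mu_j(\mu_j+\alpha_j^++\alpha_j^-)=\alpha_j^+\alpha_j^-\qquad(j\in\Z/4).
\end{equation}

\begin{lemma}\label{sum}
If $\mu$ is a solution of \eqref{system} with positive entries, then $M_j(\mu;b)\ge0$ for all $j$, and $\sum_j\mu_j\ge\gamma$.
\end{lemma}
\begin{proof}
Each $M_j(\mu;b)$ has positive trace and zero determinant, which gives the first claim. Let $\Pi_j$ be the projection onto its kernel.

Identify real $2\times2$ density matrices with points of the unit disc through their traceless parts. The projections $R_j$ give four distinct points $r_j$ of the circle, in cyclic order, with $r_{j+2}=-r_j$. The point $\Pi_j$ is a positive combination of $-r_j$ and $-r_{j+1}$. So $\Pi_0,\dots,\Pi_3$ are distinct and in cyclic order too, and the diagonals of this quadrilateral meet in an invertible density matrix
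\[\rho=w_0\Pi_0+w_2\Pi_2=w_1\Pi_1+w_3\Pi_3,\qquad w_j>0.\]
The matrices $P_j'=w_j\rho^{-1/2}\Pi_j\rho^{-1/2}$ have rank one and satisfy $P_j'+P_{j+2}'=1$, so they are projections. As in \cite{hjw}, represent $P_j$ by $P_j'$ on the first factor and take the vector state $L(X\otimes Y)=\tr(\rho^{1/2}X^{\mathsf T}\rho^{1/2}Y)$. Then $L(P_j'\otimes Y)=w_j\tr(\Pi_jY)$, so $L$ annihilates \eqref{mult}:
\[\sum_{j,\pm}\lambda_j^\pm L(E_j^\pm)=\Bigl(\sum_j\mu_j\Bigr)L(V).\]
If $L(V)\le0$, all $L(E_j^\pm)$ would vanish, which gives the contradiction $L(V)=\frac12$. So $L(V)>0$. The second claim now follows from $0\le L(f)=(\sum_j\mu_j-\gamma)L(V)$.
\end{proof}

The next lemma is proved in the Appendix. Its point is that $r$ does not depend on $T_*$ or on the $\lambda_j^\pm$.

\begin{lemma}\label{holo}
There is an absolute constant $r>0$ with the following property. For every $T_*>0$ there are holomorphic functions $\mu_j(\tau)$ on $|\tau|<r$ that solve \eqref{system} with $T=T_*e^{2\tau}$, are positive for real $\tau$, and satisfy $|\mu_j(\tau)/\mu_j(0)-1|\le\frac12$.
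\end{lemma}

\begin{lemma}\label{away}
There is $C_1\ge1$ such that, if $b_0$ has distance at least $C_1h$ from $\frac\pi2\Z$, then
\[\hat f+60\bigl(|e^{ib}-e^{ib_0}|^2/h^2\bigr)^N\succeq0.\]
\end{lemma}
\begin{proof}
Take $T_*=\cot^2b_0$ in Lemma \ref{holo}. Put $w=e^{i(b-b_0)}-1$ and $\tau=\log(\cot b/\cot b_0)$. We have $d\tau/db=-2/\sin2b$. So for $C_1$ large enough, $\tau$ is a holomorphic function of $w$ with $|\tau|<r$ on the disc $|w|\le2h$. On this disc the functions
\[\nu_j(w)=\gamma\,\mu_j(\tau)\Big/\sum_l\mu_l(\tau)\]
are holomorphic, have modulus at most $3$, and add up to $\gamma$.

For real $b$ with $|w|\le h$, Lemma \ref{sum} shows that $\nu(w)$ lies on the segment from $0$ to $\mu(\tau)$. Since $M_j$ is affine in $\mu$ and $M_j(0;b)\ge0$, we get $M_j(\nu(w);b)\ge0$.

Let $\tilde\nu_j(b)$ be the real part of the Taylor polynomial of $\nu_j$ of degree $2N-1$, evaluated at $w=e^{i(b-b_0)}-1$. These are trigonometric polynomials with sum $\gamma$. The Taylor coefficient of order $l$ has modulus at most $3(2h)^{-l}$. Hence, for real $b$,
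\[|\tilde\nu_j-\nu_j|\le6(|w|/h)^{2N}\ \text{ if }|w|\le h,\qquad|\tilde\nu_j|\le6(|w|/h)^{2N}\ \text{ if }|w|\ge h.\]
Moreover $\|M_j(\mu;b)-M_j(\mu';b)\|\le5\|\mu-\mu'\|_\infty$. Comparing $\tilde\nu$ with $\nu$ in the first case and with $0$ in the second gives
\[G_j(b):=M_j(\tilde\nu(b);b)+30(|w|/h)^{2N}\ge0\qquad\text{for all real }b.\]
By \eqref{mult} and $\sum_jP_j=2$, the matrix in the statement equals $\sum_j\hat P_j\cdot(1\otimes G_j)$. Each $\hat P_j$ is a projection acting on the first factor, so (F1) completes the proof.
\end{proof}

It remains to treat neighbourhoods of the points of $\frac\pi2\Z^2$, where all measurements commute. We use coordinates adapted to $(0,\frac\pi2)$:
\[s=\sin a,\quad c=\cos a,\quad t=\cos b,\quad d=\sin b.\]
Write vectors of $\C^2\otimes\C^2$ as $(\psi_{00},\psi_{01},\psi_{10},\psi_{11})=(x,p,q,y)$, and identify hermitian matrices with hermitian forms. Then $E_0^+$, $E_2^+$ and $P_0R_2$ are represented by $|x|^2$, $|y|^2$ and $|p|^2$. The events $E_0^-,E_1^+,E_1^-,E_2^-,E_3^+,E_3^-$ are represented, in this order, by $|\xi_1|^2,\dots,|\xi_6|^2$, where
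\begin{equation}\label{amp}
\begin{aligned}
\xi_1&=dp+tx,&\xi_2&=cdp+ctx+sdy+stq,&\xi_3&=cp+sy,\\
\xi_4&=dq-ty,&\xi_5&=cdq-sdx-cty+stp,&\xi_6&=cq-sx.
\end{aligned}
\end{equation}
By \eqref{ident} with $j=0$,
\begin{equation}\label{V}
\hat V=|p|^2-|\xi_1|^2-|\xi_3|^2-|\xi_5|^2.
\end{equation}

\begin{lemma}\label{corner}
Let $\varrho=\varrho_{(0,\pi/2)}$, $0<H\le1$ and $u=\varrho/H^2$. Then $\hat f+CH^4+Cu^N\succeq0$.
\end{lemma}
\begin{proof}
Let $\M$ be the ideal of trigonometric polynomials that vanish at $(0,\frac\pi2)$. It is generated by $w_1=e^{ia}-1$ and $w_2=e^{ib}-i$, and also by their conjugates. We have $s,t\in\M$ and $1-c,1-d\in\M^2$, as well as
\begin{equation}\label{rho}
\varrho=|w_1|^2+|w_2|^2=s^2+t^2+(1-c)^2+(1-d)^2.
\end{equation}

\textit{Step 1: a quadratic model.} Express $\hat f$ through \eqref{amp} and \eqref{V}. Let $f_0$ be the form obtained on replacing $\xi_1,\dots,\xi_6$ by
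\[p+tx,\quad p+tx+sy,\quad p+sy,\quad q-ty,\quad q-sx-ty,\quad q-sx.\]
This changes the coefficients of $p,q$ in each $\xi_l$ by elements of $\M^2$, and those of $x,y$ by elements of $\M^3$. So an entry of $\hat f-f_0$ lies in $\M^2$, $\M^3$ or $\M^4$ according as two, one or none of its indices belong to $\{p,q\}$.

Therefore $\hat f-f_0=Y^*GY$, where $Y$ is the column of the linear forms $w_jp$, $w_jq$, $w_jw_lx$, $w_jw_ly$. The matrix $G$ can be taken hermitian and linear in the coefficients of $f$, so (F2) applies to $\pm G$. This gives
\begin{equation}\label{err}
\pm(\hat f-f_0)\preceq C\varrho(|p|^2+|q|^2)+C\varrho^2(|x|^2+|y|^2).
\end{equation}
Completing squares in $p$ and $q$, we obtain
\[f_0=\Lambda|p+\ell|^2+\Lambda'|q+\ell'|^2+W,\]
with $\Lambda=\gamma+\lambda_0^-+\lambda_1^++\lambda_1^-$ and $\Lambda'=\gamma+\lambda_2^-+\lambda_3^++\lambda_3^-$. Here $\ell$ is a combination of $tx,sy$ and $\ell'$ is a combination of $sx,ty$, with real coefficients of modulus at most one. The remainder $W$ is the sum of $\lambda_0^+|x|^2+\lambda_2^+|y|^2$, a hermitian form in $(tx,sy)$ and a hermitian form in $(sx,ty)$, both with constant real coefficients.

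We have $|p|^2\preceq2|p+\ell|^2+C\varrho$, and likewise for $q$. So \eqref{err} yields an absolute constant $C_2$ with
\begin{equation}\label{model}
\hat f\succeq(\Lambda-C_2\varrho)|p+\ell|^2+(\Lambda'-C_2\varrho)|q+\ell'|^2+W-C\varrho^2.
\end{equation}

\textit{Step 2: the form $W$.} Substitute $p=-\ell$ and $q=-\ell'$ in \eqref{err}. Since $\hat f\ge0$, we get $W\ge-C\varrho^2(|x|^2+|y|^2)$ pointwise. Every point of the circle $s^2+t^2=H^2$ is attained with $c,d\ge0$, and then $\varrho\le2H^2$. Hence, for an absolute constant $C_3$, the form $W'=W+C_3H^4(|x|^2+|y|^2)$ is positive semidefinite on this circle.

Let $D$ be the value of $W'$ at $s=t=0$. It is diagonal, with entries in $[0,C]$. Write
\[W'=\Bigl(1-\frac{s^2+t^2}{H^2}\Bigr)D+\widetilde W.\]
Then, for some real $v_0,\dots,v_4$,
\[\widetilde W=(v_1s^2+v_2t^2)|x|^2+(v_3s^2+v_4t^2)|y|^2+2v_0st\operatorname{Re}(\bar xy).\]
This form is homogeneous in $(s,t)$ and agrees with $W'$ on the circle. So it is positive semidefinite for all real $s,t$. Thus $v_1,\dots,v_4\ge0$ and
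\[v_0^2\le\inf_{st\ne0}\frac{(v_1s^2+v_2t^2)(v_3s^2+v_4t^2)}{s^2t^2}=\bigl(\sqrt{v_1v_4}+\sqrt{v_2v_3}\bigr)^2.\]
Splitting $v_0$ accordingly writes $\widetilde W$ as a constant positive semidefinite form in $(sx,ty)$ plus one in $(tx,sy)$. So $\widetilde W\succeq0$. By \eqref{rho} and (F3), $W'\succeq(1-u)D\succeq-Cu^N$. Hence
\begin{equation}\label{W}
W\succeq-CH^4-Cu^N.
\end{equation}

\textit{Step 3: conclusion.} Suppose first that $\gamma\ge C_2H^2$. Then
\[\Lambda-C_2\varrho\succeq C_2H^2(1-u)\succeq-C_2u^N,\]
and the same holds for $\Lambda'$. Moreover $|p+\ell|^2+|q+\ell'|^2\preceq C$ by (F2), and $\varrho^2=H^4u^2\preceq H^4+u^N$ by (F3). The claim follows from \eqref{model} and \eqref{W}.

Now suppose that $\gamma<C_2H^2$. The forms $\xi_1-p$ and $\xi_3-p$ have coefficients in $\M$, so $|p|^2\preceq2|\xi_l|^2+C\varrho$ for $l=1,3$. By \eqref{V}, $\hat V\preceq C\varrho$. Therefore
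\[\hat f\succeq-\gamma\hat V\succeq-CH^4u\succeq-CH^4-Cu^N.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The matrix $\hat f$ has period $\pi$ in both angles. Modulo $\pi$, the map $(a,b)\mapsto(\frac\pi2-b,a)$ permutes the four points of $\frac\pi2\Z^2$ cyclically. By \eqref{sym} and $\sigma(\NN)=\NN$, Lemma \ref{corner} therefore holds at every point of $\frac\pi2\Z^2$. For the same reason Lemma \ref{away} holds with $a$ in place of $b$.

If a coordinate of $z$ has distance at least $C_1h$ from $\frac\pi2\Z$, the theorem follows from Lemma \ref{away} and the binomial expansion of $\varrho_z^N$.

Otherwise there is $z_*\in\frac\pi2\Z^2$ with $\varrho_{z_*}(z)\le2C_1^2h^2$. Put $h_0=1/(4C_1)$, $H=4C_1h$ and $v=\varrho_z/h^2$. The parallelogram identity shows that $2\varrho_z+2\varrho_{z_*}(z)-\varrho_{z_*}\in\SSS_1$. So $\frac12v+\frac14-\varrho_{z_*}/H^2\in\SSS_1$. Taking powers and using (F3), we get
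\[(\varrho_{z_*}/H^2)^N\preceq\bigl(\tfrac12v+\tfrac14\bigr)^N\preceq v^N+2^{-N}.\]
Now apply Lemma \ref{corner} at $z_*$.
\end{proof}

\subsection{The upper bound}\label{s2}
Averaging over the centre $z$ turns the perturbation in Theorem \ref{local} into a small constant.

\begin{theorem}\label{upper}
There is $C>0$ such that $\Delta_k\le Ck^{-4}\log^4k$ for all $k\ge2$.
\end{theorem}
\begin{proof}
Let $m$ be a large integer, $h=4/m$ and $N=\lceil6\log_2m\rceil$. All integrals are taken with respect to normalized Haar measure. Put
\[D_m(\theta)=\frac1m\sum_{l=0}^{m-1}e^{il\theta},\qquad K=|D_m|^{2N}\Big/\int|D_m|^{2N}.\]
The polynomial $D_m^N$ has at most $mN$ nonzero coefficients, and they add up to one. So $\int|D_m|^{2N}\ge1/(mN)$. Also $|D_m(\theta)|\,|e^{i\theta}-1|\le2/m$. Using $(u+v)^N\le2^{N-1}(u^N+v^N)$ for $u,v\ge0$, we get
\[I:=\iint K(a)K(b)\bigl(\varrho_{(0,0)}/h^2\bigr)^N\le mN\Bigl(\frac8{m^2h^2}\Bigr)^N=mN2^{-N}\le Cm^{-4}.\]

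Let $f\in\NN$. Multiply the certificate of Theorem \ref{local} at $z=(a_0,b_0)$ by $K(a-a_0)K(b-b_0)$, which is the squared modulus of a trigonometric polynomial of degree at most $mN$. The product lies in the closed convex cone $\SSS_{CmN}$. So does its integral over $z$, which by translation invariance equals
\[\hat f+C(h^4+2^{-N})+CI.\]
Hence $\hat f+Cm^{-4}\in\SSS_{CmN}$, and this extends to the closure of $\NN$.

By Lemmas \ref{transfer} and \ref{normal} and by \eqref{dual}, we conclude that $\Delta_k\le Cm^{-4}$ whenever $k\ge Cm\log m$. For large $k$ choose $m$ proportional to $k/\log k$. The remaining $k$ are covered by $\Delta_k\le2$.
\end{proof}

\subsection{The lower bound}\label{s3}
For $\eta>0$ consider the Bell polynomial
\[f_\eta=3(E_0^-+E_1^++E_1^-+E_3^+)-(1+\eta^2)P_0R_2+\tfrac14\eta^4E_0^++100\eta^2E_3^-.\]
In the notation of \eqref{amp}, put $\zeta=(\xi_1,\xi_2,\xi_3,\xi_5)$ and $\omega=(d,-cd,c,st)$. Then
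\[\hat f_\eta=3|\zeta|^2-(1+\eta^2)|p|^2+\tfrac14\eta^4|x|^2+100\eta^2|\xi_6|^2.\]
Direct substitution in \eqref{amp} gives
\begin{equation}\label{rel}
p=\omega\cdot\zeta,\qquad|\omega|^2=1+2c^2d^2,\qquad cty=d\xi_6-\xi_5+stp.
\end{equation}

\begin{lemma}\label{valid}
The Bell polynomial $f_\eta$ is nonnegative for all sufficiently small $\eta$.
\end{lemma}
\begin{proof}
Suppose that $\hat f_\eta(a,b)$ is negative on some vector, which we may take to be real. Then $p\neq0$, and we normalize $p=1$. By periodicity we may assume $c,d\ge0$. By \eqref{rel}, $3|\zeta|^2\ge3/|\omega|^2\ge1$. Hence
\[3|\zeta|^2<1+\eta^2,\qquad|x|<2/\eta,\qquad|\xi_6|<1/10.\]
It follows that $|\omega|^2>3-3\eta^2$, so $s^2$ and $t^2$ are at most $1-c^2d^2<\frac32\eta^2$. Furthermore
\[\bigl|\zeta-\omega/|\omega|^2\bigr|^2=|\zeta|^2-1/|\omega|^2<\eta^2/3.\]
Thus $\xi_1$ and $\xi_3$ equal $\frac13+O(\eta)$, and $\xi_5=O(\eta)$. So $tx=\xi_1-d$ and $sy=\xi_3-c$ both equal $-\frac23+O(\eta)$. Since $|sx|<\sqrt6$, we get
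\[|ty|=\frac{|tx|\,|sy|}{|sx|}\ge\frac4{9\sqrt6}-O(\eta)>0.18-O(\eta).\]
But the last identity in \eqref{rel} gives $|ty|\le0.1+O(\eta)$. For small $\eta$ this is a contradiction.
\end{proof}

\begin{theorem}\label{lower}
There is $c_0>0$ such that $\Delta_k\ge c_0k^{-4}$ for all $k\ge1$.
\end{theorem}
\begin{proof}
Since $\Delta_k$ is nonincreasing, it suffices to show that $\liminf k^4\Delta_k>0$. Suppose instead that $k^4\Delta_k\to0$ along a subsequence. Along it we can choose $\eta=\eta_k>0$ with $k\eta\to0$ and $\Delta_k=o(\eta^4)$. The coefficients of $f_\eta$ are bounded. So Lemma \ref{valid} and \eqref{dual} give $f_\eta+\ep\in\Sigma_k$ with $0\le\ep=o(\eta^4)$.

Evaluate $\hat f_\eta+\ep$ on the vector $\psi(a,b)$ with coordinates
\[x=-2sc^2d^3,\quad p=st(1+2c^2d^2),\quad q=-2cd(1-c^2d^2),\quad y=-2tc^3d^2.\]
By \eqref{amp}, this vector has $\zeta=st\,\omega$ and $\xi_6=-2c^2dt^2$. Also $|\psi|^2\le C(s^2+t^2)$. By Lemma \ref{transfer} there is a vector-valued trigonometric polynomial $F$ of degree at most $2k+C$ with
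\[|F|^2=s^2t^2|\omega|^2\bigl(2(1-c^2d^2)-\eta^2|\omega|^2\bigr)+\eta^4s^2c^4d^6+400\eta^2t^4c^4d^2+\ep|\psi|^2.\]
For $Z=(X,Y)\in\R^2$ put $\Phi(Z)=\eta^{-3}F(\eta X,\frac\pi2-\eta Y)$. Since $1-c^2d^2=s^2+t^2-s^2t^2$, we have $|\Phi(Z)|\le C(1+|Z|)^3$ on all of $\R^2$. Moreover $|\Phi|^2$ converges locally uniformly to
\[G=6X^4Y^2+6X^2Y^4-9X^2Y^2+X^2+400Y^4.\]

The frequencies of $\Phi$ lie in $[-\delta,\delta]^2$, where $\delta=(2k+C)\eta\to0$. Fix a Schwartz function $\varphi$ whose Fourier transform equals one on $[-1,1]^2$. Then
\[\partial^\alpha\Phi(Z)=\delta^{|\alpha|}\int_{\R^2}\Phi(Z-Z'/\delta)\,\partial^\alpha\varphi(Z')\,dZ'.\]
For $|\alpha|=4$ this gives $|\partial^\alpha\Phi(Z)|\le C\delta(1+|Z|)^3$, with $C$ independent of the number of components of $\Phi$. So the difference between $\Phi$ and its cubic Taylor polynomial at $0$ tends to zero locally uniformly. Thus $G$ is a limit of sums of squares of real cubics. These form a closed cone, so $G=\sum_lg_l^2$ with real polynomials $g_l$.

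The exponents of each $g_l$ lie in half the Newton polygon of $G$. Hence only the monomials $X^2Y$, $XY^2$, $XY$, $Y^2$ and $X$ can occur. Let $u,v,w$ be the vectors of the coefficients of $X$, $XY^2$ and $XY$ in the $g_l$. Comparing the coefficients of $X^2$, $X^2Y^4$ and $X^2Y^2$ gives
\[|u|^2=1,\qquad|v|^2=6,\qquad-9=|w|^2+2u\cdot v\ge-2\sqrt6,\]
which is false.
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove \eqref{main}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{transfer}]
The first claim holds because each generator is represented by a matrix of degree at most two.

For the second claim, consider one party first. With the Pauli matrices $\mathsf X,\mathsf Z$, the generators are represented by $\mathsf Z$ and $\cos2a\,\mathsf Z+\sin2a\,\mathsf X$. The reduced words are represented by the rotations through $2la$, $l\in\Z$, and by their products with $\mathsf Z$. These functions are linearly independent, so the representation is injective.

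The maps $F(a)\mapsto F(a+\pi)$ and $F(a)\mapsto\mathsf ZF(-a)\mathsf Z$ are commuting $*$-automorphisms of order two. If $F$ is fixed by both, its diagonal entries are polynomials in $\cos2a$, and its other entries are such polynomials times $\sin2a$. Now $\frac12(A_0A_1+A_1A_0)$ is represented by $\cos2a$, and $P_0,P_2$ by the diagonal matrix units. The elements $P_0A_1P_2$ and $P_2A_1P_0$ are represented by $\sin2a$ times the other two matrix units. So a fixed element of degree at most $n$ comes from words of length at most $n+1$. Finally, $1$, $\mathsf X$, the rotation through $a$, and the product of the last two are unitary joint eigenvectors of the two automorphisms, one for each pair of signs.

Taking tensor products, we see that $g\mapsto\hat g$ is injective on $\A$. We also obtain an action of $(\Z/2)^4$ that fixes every $\hat g$, and whose fixed elements of degree at most $n$ come from $\A_{2n+2}$. Each character $\chi$ of this group has a unitary eigenvector $U_\chi$ of degree at most one.

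Let $\hat g=\sum_lF_l^*F_l$ with $F_l$ of degree at most $n$. We may take the $F_l$ square. Decompose $F_l=\sum_\chi F_{l,\chi}$ into eigenvectors. Averaging over the group gives
\[\hat g=\sum_{l,\chi}F_{l,\chi}^*F_{l,\chi}=\sum_{l,\chi}(U_\chi F_{l,\chi})^*(U_\chi F_{l,\chi}).\]
Each $U_\chi F_{l,\chi}$ is fixed and has degree at most $n+1$. So it comes from $\A_{2n+4}$, and injectivity gives $g\in\Sigma_{2n+4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{holo}]
\textit{Step 1: a solution for $T=T_*$.} Given $\mu\ge0$, let $\mu_j'$ be the positive root of $T_j\mu_j'(\mu_j'+\alpha_j^++\alpha_j^-)=\alpha_j^+\alpha_j^-$. Then $T_j\mu_j'\le\frac12\max_\pm\alpha_j^\pm$. Since $T_{j\pm1}=1/T_j$, the continuous map $\mu\mapsto\mu'$ preserves the box $0\le\mu_j\le L/\sqrt{T_j}$ for large $L$. By Brouwer's theorem it has a fixed point $\mu$, which is positive.

From now on $\mu_j$, $\alpha_j^\pm$ and $T_j$ denote the values at this solution. Put
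\[p_j^\pm=\frac{\mu_{j\pm1}}{\alpha_j^\pm},\qquad\theta_j^\pm=\frac{T_j\mu_j}{\alpha_j^\pm},\qquad\theta_j^0=\frac{T_j\mu_j^2}{\alpha_j^+\alpha_j^-},\qquad\delta_j=1-\max_\pm\theta_j^\pm p_j^\pm.\]
Equation \eqref{system} says that $\theta_j^++\theta_j^-+\theta_j^0=1$. All these numbers lie in $(0,1)$.

\textit{Step 2: the perturbed system.} Let $\tau_j=(-1)^j\tau$. We look for a solution of the form $\mu_j(\tau)=\mu_je^{z_j-\tau_j}$. Then $\alpha_j^\pm$ is replaced by $\alpha_j^\pm e^{\tau_j+y_j^\pm}$, where
\[y_j^\pm=\log\bigl(p_j^\pm e^{z_{j\pm1}}+(1-p_j^\pm)e^{-\tau_j}\bigr).\]
The system \eqref{system} with $T=T_*e^{2\tau}$ becomes $F(z,\tau)=0$, where
\[F_j=\log\bigl(\theta_j^+e^{z_j-y_j^+}+\theta_j^-e^{z_j-y_j^-}+\theta_j^0e^{2z_j-y_j^+-y_j^--2\tau_j}\bigr).\]
Each logarithm is applied to a convex combination of numbers close to one. So $F$ is holomorphic on a polydisc of absolute radius around the origin, and $F(0,0)=0$.

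Choose the sign that attains the maximum in $\delta_j$. For this sign, $1-\theta_j^\pm\le\delta_j$ and $1-p_j^\pm\le\delta_j$. Hence $F_j=z_j-z_{j\pm1}+O(\delta_j)$ on the polydisc, with an absolute constant. By Cauchy's estimates, $\partial_\tau F_j$ and all second derivatives of $F_j$ are $O(\delta_j)$ on the polydisc of half the radius. Let $J=\partial_zF(0,0)$ and $G=F-Jz$. On the smaller polydisc we then have
\begin{equation}\label{nonlin}
|G_j|\le C\delta_j(|\tau|+|z|^2),\qquad|\partial_zG_j|\le C\delta_j(|\tau|+|z|).
\end{equation}

\textit{Step 3: the inverse of $J$.} Differentiating gives
\[(Jz)_j=\sum_\pm(\theta_j^\pm+\theta_j^0)(z_j-p_j^\pm z_{j\pm1}).\]
So $J$ is strictly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries. Hence $J^{-1}$ exists and has nonnegative entries. We claim that
\begin{equation}\label{green}
(J^{-1})_{jl}\,\delta_l\le2\qquad\text{for all }j,l.
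\end{equation}
Let $\mathbf1$ be the all-ones vector and $m_j=1/(\mu_j\sqrt{T_j})$. Then $m_{j\pm1}/m_j=\theta_j^\pm/p_j^\pm$. Therefore
\[(J\mathbf1)_j\ge\sum_\pm\theta_j^\pm(1-p_j^\pm),\qquad\frac{(Jm)_j}{m_j}=\sum_\pm(\theta_j^\pm+\theta_j^0)(1-\theta_j^\pm)\ge1-\max_\pm\theta_j^\pm.\]
Both lower bounds are nonnegative. Using the sign with the larger $\theta_j^\pm$, we see that their sum is at least $\delta_j$.

Fix $l$ and put $\phi_j=\min(1,m_j/m_l)$. The off-diagonal entries of $J$ are nonpositive. So $(J\phi)_j\ge(J\mathbf1)_j$ if $\phi_j=1$, and $(J\phi)_j\ge(Jm)_j/m_l$ if $\phi_j=m_j/m_l$. For $j=l$ both inequalities hold. Thus $J\phi\ge\frac12\delta_le_l$ entrywise, where $e_l$ is the unit vector. Applying $J^{-1}$ and using $\phi\le\mathbf1$ proves \eqref{green}.

\textit{Step 4: contraction.} By \eqref{nonlin} and \eqref{green}, the map $\Psi_\tau(z)=-J^{-1}G(z,\tau)$ satisfies
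\[|\Psi_\tau(z)|\le C(|\tau|+|z|^2),\qquad|\partial_z\Psi_\tau(z)|\le C(|\tau|+|z|).\]
So there are absolute constants $0<r<r_1\le\frac1{10}$ such that, for $|\tau|<r$, the map $\Psi_\tau$ sends the ball $|z|\le r_1$ into itself with Lipschitz constant at most $\frac12$. Its fixed point $z(\tau)$ solves $F(z,\tau)=0$. It is the uniform limit of the iterates of $0$. Hence it is holomorphic, real for real $\tau$, and zero at $\tau=0$. Finally $|e^{z_j-\tau_j}-1|\le e^{1/5}-1<\frac12$.
\end{proof}

\end{document}
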